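\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{Level Loops of the Gaussian Free Field from an Interior Point:\\ A Proof by Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Wu proved that the level line of the Gaussian free field from an interior point is a sequence of loops determined by the field. We give a simpler proof. An exploration by level loops contains a loop, at a record height, through which every exploration started behind it must pass. Existence and uniqueness both follow from this fact, with no weak limit and no quantitative estimate.
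\end{abstract}

\tableofcontents

\section{Introduction}

Although the Gaussian free field (GFF) is only a distribution, it has level lines. These are curves of SLE$_4$ type, grown from the boundary, across which the field jumps by a universal amount $2\lambda$ \cite{SS13,WW17}. Wang and Wu \cite{WW15} found what replaces such a curve when the starting point is in the interior: a sequence of nested loops, each touching the next, which is determined by the field. This is the main result of their paper (Theorems 1.1.1 and 1.1.2 there), and it is the result reproved here.

The idea can be seen in one dimension. Let a window of width $2\lambda$ take a step up or down whenever a Brownian motion reaches its top or its bottom. Two windows with different initial positions on the same lattice agree once the Brownian motion sets a high enough record, because both then step at the first passage time of that record. Level loops behave in the same way (Proposition \ref{prop:regen}). This gives existence by coupling from the past, and it also gives uniqueness.

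\subsection{Sequences of level loops}

Fix $r\in(0,1)$ and put $a=r\lambda$. We treat two cases. Either $D=\C$ and $h$ is the whole-plane GFF modulo $a\Z$, or $D$ is a domain with harmonically non-trivial boundary and $h$ is a GFF on $D$ with arbitrary boundary data. Fix $z\in D$.

A \textbf{labelled loop} is a simple loop $L$ with a height $c\in a\Z$ and an orientation $\theta$, equal to $+1$ for counterclockwise and $-1$ for clockwise. It carries the boundary values $c$ on its left and $c+2\lambda$ on its right. We write $K$ for the compact region it bounds and $O$ for the complement of $K$ in the Riemann sphere. The boundary value on the side of $O$ is
\[v=c+(1+\theta)\lambda.\]
We consider sequences $(L_n,c_n,\theta_n)$ of labelled loops such that
\begin{enumerate}
\item[(1)] $z$ is interior to $K_n$, $\;K_n\subset K_{n+1}\subset D$, and $L_n\cap L_{n+1}\ne\emptyset$;
\item[(2)] $c_{n+1}=c_n+\theta_n a$;
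\item[(3)] $\bigcap_n K_n=\{z\}$.
\end{enumerate}
Condition (2) is the level loop boundary condition of \cite{WW15}. The index runs over $\Z$ or over a half-line $\{n\le n_0\}$, and matters only up to a shift. A \textbf{stopping time} $N$ is a rule which selects at most one loop, and which decides whether to select $L_n$ from the labelled loops up to $L_n$.

A sequence coupled with $h$ is \textbf{Markovian} if the following holds for each stopping time $N$, on the event that a loop is selected. The set
\[A_N=\{z\}\cup\bigcup_{n\le N}L_n,\]
marked with its labelled loops, is a local set (Section \ref{sec:local}). Its conditional mean is the harmonic extension of the values carried by the loops and of the boundary data on $\partial D$. Thus, given the labelled loops up to $N$, the field in $D\setminus A_N$ is a GFF with these boundary values.

\begin{theorem}\label{thm:exist}
There is a Markovian sequence which is a measurable function of $h$. If $V\ni z$ is open with compact closure in $D$, then its loops with $K_n\subset V$ are a function of $h|_V$ modulo $a\Z$. If $D=\C$, the sequence is indexed by $\Z$ and its inradius tends to infinity.
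\end{theorem}

\begin{theorem}\label{thm:unique}
Every Markovian sequence coupled with $h$ is almost surely an initial segment of the sequence of Theorem \ref{thm:exist}. In particular, if it is indexed by $\Z$, then the two are equal.
\end{theorem}

\begin{remark}
The statement in \cite{WW15} uses the index set $\Z$ for proper domains too. There one has to allow a last loop, since in a disc with zero boundary values there always is one (Remark \ref{rem:last}). By Theorem \ref{thm:unique}, the sequence constructed here is the longest possible.
\end{remark}

\subsection{Relation to previous works and outline}

In \cite{WW15} the sequence is obtained as a weak limit, by means of a coupling estimate. Sequences from two different points are then shown to merge, by a case analysis at the corners of the region between two loops. Measurability is deduced from merging and scaling. This plan goes back to the work of Miller and Sheffield on flow lines \cite{MS17}. In the present paper Proposition \ref{prop:regen} replaces these three steps, and no result of \cite{WW15} is used. We do not reprove the further results of that paper, such as the exact place of merging or the theorems on the continuum exploration.

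Several ideas are borrowed. Aru, Sep\'ulveda and Werner \cite{ASW19} proved uniqueness of two-valued sets by showing that a level line cannot enter a domain whose boundary value lies outside its window; see also \cite[Section 3]{ALS20}. Lemma \ref{lem:exit} is a variant for domains that need not be nested or come from a set of bounded type. Its proof uses a boundary martingale like those of \cite[Section 2]{ALS20}. The use of the Schwarz lemma in Lemma \ref{lem:transient} is from \cite{WW15}, the passage between domains follows \cite{MS17}, and coupling from the past is due to Propp and Wilson \cite{PW96}. To our knowledge, the regeneration loop is new.

\begin{itemize}
\item Sections \ref{sec:local} and \ref{sec:lines} state the results we cite: the theory of local sets, chordal level lines, and the fact that CLE$_4$ loops avoid the boundary.
\item Section \ref{sec:inter} compares a level line with a domain of constant boundary value.
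\item Section \ref{sec:regen} proves regeneration. Sections \ref{sec:plane} and \ref{sec:domain} deduce the theorems.
\end{itemize}

\section{Level lines and flat domains}

\subsection{Local sets}\label{sec:local}

We take $z=0$. In the whole-plane case we work on the Riemann sphere and give the additive constant Lebesgue measure. This $\sigma$-finite law is M\"obius invariant. Its quotient by $a\Z$ is the whole-plane GFF modulo $a\Z$, and every coupling with the quotient lifts to it. ``Almost surely'' refers to its null sets.

In an open set with non-polar complement, each of our fields is a zero-boundary GFF plus an independent harmonic function. Cutting off the harmonic function and applying the Cameron--Martin theorem gives the following.
\begin{quote}
(AC) If $V$ is open with compact closure in $D$, then the laws of the restrictions to $V$ of the whole-plane field and of a GFF on $D$ have the same null sets.
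\end{quote}

A \textbf{marked set} is a random variable $\xi$, the mark, which determines a closed set $A$. It may be defined only on an event, in which case we let $A$ be the whole space elsewhere. It is \textbf{local} if there is a distribution $h_A$, harmonic off $A$, such that given $(\xi,h_A)$ the field $h-h_A$ is a zero-boundary GFF off $A$. We call $h_A$ the conditional mean.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item[(1)] A marked set is local if and only if, for every open $V$, the conditional law of $\xi$ given $h$, restricted to $\{A\subset V\}$, is a function of $h|_V$.
\item[(2)] In a component $U$ of the complement of a local set, $h_A$ is a fixed function of $U$ and $h|_U$.
\item[(3)] The union of two local sets that are conditionally independent given $h$ is local. So is the union of a local set with a local set of the conditional field in its complement.
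\item[(4)] Let $A\subset A'$ be local, and let the mark of $A'$ determine that of $A$. Then $h_{A'}-h_A$ tends to zero at each point of $A\setminus\ov{A'\setminus A}$ that lies on a non-trivial continuum in $A$. Here the boundary of the domain counts as part of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), (3) and (4) see \cite[Lemmas 3.9--3.11]{SS13}, and \cite[Section 2.2]{MS17} for the sphere. The proofs rest on the decomposition of $h$ in deterministic open sets and do not need finite total mass. Marks are handled by restricting to an event $\{\xi\in B\}$.

For (2), exhaust $U$ from inside by finite unions of rational discs. The harmonic extensions of $h-h_A$ into these sets tend to zero, because the Green's functions converge. So $h_A$ is the limit of the harmonic extensions of $h$.
\end{proof}

The criteria (1) and (2) depend on the law of $h$ only through its null sets.

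A random simply connected domain $O$ with locally connected boundary is \textbf{flat with value} $v$ if its complement is local and the conditional mean in $O$ is the constant $v$. If such a domain is one component of the complement of a local set, with constant conditional mean, then it is flat: just reveal the other components.

\subsection{Level lines from the boundary}\label{sec:lines}

A \textbf{window} is an open interval $W=(c,c+2\lambda)$.

\begin{proposition}\label{prop:line}
Let $G$ be simply connected, with two marked prime ends $x,y$. Let $h$ be a GFF in $G$ with constant boundary values $\alpha\in[c,c+2\lambda)$ on the left arc and $\beta\in(c,c+2\lambda]$ on the right arc. There is a simple curve $\eta$ from $x$ to $y$, determined by $h$, with the following properties.
\begin{enumerate}
\item[(1)] Each $\eta[0,t]$ is local. Its conditional mean is bounded, with boundary values $c$ on the left of $\eta$, $c+2\lambda$ on the right of $\eta$, and the original values on $\partial G$.
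\item[(2)] The curve avoids the open left arc if $\alpha=c$, and otherwise touches it infinitely often. The same holds on the right with $\beta=c+2\lambda$.
\item[(3)] Its time reversal is the corresponding curve for $-h$ and $-W$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Theorems 1.1.1--1.1.3 and 1.1.6]{WW17}. The curve is an SLE$_4(\rho^L;\rho^R)$ with weights in $(-2,0]$.
\end{proof}

We call $\eta$ the level line with window $W$. Suppose the boundary value is an endpoint of $W$ on an arc $J$, and a constant in $W$ elsewhere. Draw the level line between the ends of $J$ whose side facing $J$ has the same value as $J$. The region between the line and $J$ is flat with this value. We call this operation \textbf{closing off} $J$.

Now let $G$ be a flat Jordan domain with value $v_G\in W$, and let $\zeta\in G$. Cut $G$ along the level line between two boundary points, and keep the component of $\zeta$. It is bounded by an arc $J$ of the line and an arc of $\partial G$. Close off $J$. If $\zeta$ is in the resulting flat domain, stop. Otherwise the component of $\zeta$ is bounded by an arc of the new line and an arc of $\partial G$, and we repeat. This is the construction of \cite[Section 6]{ASW19}; see also \cite[Section 3.2]{AS18}.

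The procedure stops after finitely many cuts. Indeed, the harmonic measure of $J$ from $\zeta$ increases, while the value on $J$ alternates between the endpoints of $W$. If this went on forever, the conditional mean at $\zeta$ would be a bounded martingale that does not converge.

Denote the final domain by $G^+$. It is a flat Jordan domain whose boundary meets $\partial G$. Its value is an endpoint of $W$ and has conditional mean $v_G$.

\begin{proposition}\label{prop:cle}
Iterate the operation $G\mapsto G^+$, each time with the window centred at the current value, until the value is $v_G\pm2\lambda$. The final domain is the interior of a CLE$_4$ loop in $G$. In particular, its closure lies in $G$.
\end{proposition}

\begin{proof}
See \cite[Proposition 1 and Section 6]{ASW19}.
\end{proof}

\subsection{Interaction}\label{sec:inter}

In the next two lemmas, $O$ is flat with value $v$. It is conditionally independent of $G$, with its marks, given $h$. This is automatic if one of the two is determined by $h$.

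\begin{lemma}\label{lem:exit}
Let $G$ be a Jordan domain with local complement, and let $\eta$ be a level line in $G$ with window $W$. Almost surely on $\{v\notin W\}$,
\[\partial O\cap\ov{\eta\cap O}\subset\ov{O\setminus G}.\]
\end{lemma}

\begin{proof}
If the inclusion fails, then $\eta$ or its reversal leaves $O$ at a point outside $\ov{O\setminus G}$. By Proposition \ref{prop:line}(3), it suffices to exclude this for $\eta$. We assume $v\ge c+2\lambda$; for $v\le c$, exchange signs and sides. Define
\[A_t=O^c\cup G^c\cup\eta[0,t],\qquad w_t=v-h_{A_t}.\]

Fix a rational time $s$, condition on the marked set $A_s$ and on $h_{A_s}$, and suppose $\eta(s)\in O\cap G$. Let $\tau$ be the first time after $s$ at which $\eta$ meets $\partial O\cup\partial G$. Identify $O$ with the unit disc $\U$ by a conformal map, which extends continuously to $\ov\U$. Let $\Delta$ be the intersection of $\U$ with a small disc centred on $\partial\U$, such that the image of $\ov\Delta$ avoids $\ov{O\cap A_s}$. Let $I$ be a compact arc in the interior of $\partial\Delta\cap\partial\U$, and let $E$ be the event that $\eta(\tau)$ is an interior point of $I$. Since $\eta$ is simple, countably many such events cover the failure. So it suffices to show that $E$ has probability zero.

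\medbreak
\textit{First}, we construct a local martingale. Apply Proposition \ref{prop:local}(4) to the inclusions of $O^c$, of $A_s$ and of $G^c\cup\eta[0,t]$ in $A_t$. It shows that $w_s$ vanishes on $\partial\Delta\cap\partial\U$ and is bounded near $\eta(s)$. For rational $t\in(s,\tau)$, it also shows the following.
\begin{enumerate}
\item[(a)] The harmonic function $w_t-w_s$ is bounded and has boundary value zero on $A_s$.
\item[(b)] The boundary values of $w_t$ are $v-c\ge2\lambda$ on the left of $\eta(s,t)$, and $v-c-2\lambda\ge0$ on its right.
\end{enumerate}
These two properties define a version of $w_t$ that is continuous in $t\in[s,\tau)$. Until $\eta$ comes near $x$, the number $w_t(x)$ is the conditional expectation of a fixed circle average of $v-h$ around $x$. By Schwarz reflection across $I$, the integral of the inward normal derivative
\[X_t=\int_I\partial_n w_t\]
is therefore a continuous local martingale on $[s,\tau)$.

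\medbreak
\textit{Next}, we show that $X_t\to+\infty$ on $E$. On this event $w_s$ is bounded on $\Delta$ and along $\eta(s,\tau)$. By (a) and (b), there is a finite random $C$ such that $|w_t|\le C$ in $\Delta$ for all $t\in[s,\tau)$. Let $\omega_t$ be the harmonic measure of the left side of $\eta[s,t]$ in $\Delta\setminus\eta[s,t]$. Let $\omega$ be the harmonic measure of $\partial\Delta\cap\U$ in $\Delta$. The maximum principle gives $w_t\ge2\lambda\omega_t-C\omega$, so
\[X_t\ge2\lambda\int_I\partial_n\omega_t-C\int_I\partial_n\omega.\]
The last integral is finite.

The first integral is at least the mass of Brownian excursions in $\Delta\setminus\eta[s,\tau]$ from $I$ to the left side of $\eta[s,t]$. As $t\uparrow\tau$, this increases to the mass of excursions from $I$ to the left side of $\eta[s,\tau]$. These two sets contain adjacent boundary arcs of one simply connected component, meeting at $\eta(\tau)$. By conformal invariance the mass is infinite, because $\int_0^1\int_{-1}^0(x-y)^{-2}\,dy\,dx=\infty$.

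A continuous local martingale almost surely does not tend to $+\infty$. Hence $E$ has probability zero.
\end{proof}

Write
\[Z(G)=\partial O\cap\ov{O\cap\partial G}\]
for the set of points at which $\partial G$ reaches $\partial O$ from inside $O$.

\begin{lemma}\label{lem:compare}
Let $G$ be a flat Jordan domain with value $v_G\in W$. The following hold almost surely.
\begin{enumerate}
\item[(1)] If $v\notin W$, $O\subset G$ and $O$ meets $G^+$, then $O\subset G^+$.
\item[(2)] If $v\notin W$ and $O$ is a Jordan domain, then $Z(G^+)\subset Z(G)$.
\item[(3)] If $O\subset G$ and $|v-v_G|\ge2\lambda$, then $\ov O\subset G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) it suffices to treat one cut $\eta$, which replaces a domain $G$ by a component $G'$ of $G\setminus\eta$.

If $O\subset G$, Lemma \ref{lem:exit} shows that $\eta\cap O$ is both open and closed in $\eta$. It omits the endpoints of $\eta$, so it is empty. This gives (1).

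Suppose $x\in Z(G')\setminus Z(G)$. Then $x\in\ov{\eta\cap O}$. As $O$ is a Jordan domain, $x$ has an open neighbourhood whose intersection with $O$ is connected and avoids $\partial G$. This intersection meets $\eta\subset\ov G$, so it lies in $G$. Thus $x\notin\ov{O\setminus G}$, which contradicts Lemma \ref{lem:exit}. This gives (2).

For (3), run the iteration of Proposition \ref{prop:cle} for every rational $\zeta$. None of its windows contains $v$. If $\zeta\in O$, then (1) shows that $O$ lies in the final domain.
\end{proof}

Condition now on a flat Jordan domain $G$ with value $v_G\in W$. Let $Q$ be a random Jordan domain with $\zeta\in Q\subset G$, defined on some event. We call $\partial Q$ a \textbf{level loop} in $G$ if it meets $\partial G$, is local, and has bounded conditional mean with these boundary values: $v_G$ on $\partial G$, one endpoint of $W$ on the side of $Q$, and the other endpoint on the opposite side. The components of $G\setminus\ov Q$ are its \textbf{pockets}.

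The next lemma is in \cite[Section 3.3]{WW17} for loops that are defined almost surely. We prove it because in a proper domain the next loop exists only on an event.

\begin{lemma}\label{lem:loop}
The boundary of $G^+$ is a level loop. Every level loop equals it almost surely, on the event where that loop is defined.
\end{lemma}

\begin{proof}
\textit{First}, we consider $\ell=\partial G^+$. By Lemma \ref{lem:compare}(1), it does not depend on the endpoints of the first cut. By construction, a pocket whose closure contains neither endpoint is a component of the complement of the cuts, and has the required boundary values. There are infinitely many pockets. So each of them is of this kind for some choice of endpoints from a countable dense set.

Consequently, for a fixed connected open set $U$, resampling the field in $U$ leaves $\ell$ and its values unchanged on the event $\ov U\cap\ell=\emptyset$. Resampling one component at a time, the same holds for a finite union of discs. Covering the complement of an open set $V$ by such unions gives criterion (1) of Proposition \ref{prop:local}. Part (2) of that proposition gives the boundary values.

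\medbreak
\textit{Next}, let $\partial Q$ be any level loop. By Lemma \ref{lem:compare}(1), $Q\subset G^+$. If $Q\ne G^+$, then some component $J$ of $\partial Q\cap G$ meets $G^+$. Close off $J$ in the pocket behind it, obtaining a flat domain $P$. It meets $G^+$, so $P\subset G^+$ too.

The values of $P$ and $Q$ are the two endpoints of $W$, so one of them differs by $2\lambda$ from the value of $G^+$. By Lemma \ref{lem:compare}(3), $\ov P$ or $\ov Q$ lies in $G^+$. This is impossible, since both contain $\ov J$, which meets $\partial G$.
\end{proof}

\section{Level loops from an interior point}

\subsection{Regeneration}\label{sec:regen}

Let $(L_0,c_0,\theta_0)$ be a labelled loop, possibly defined only on an event. Suppose that $K_0$, marked with the labels, is local, and that $O_0$ is flat with value $v_0$. The \textbf{chain} started from this loop is defined by
\[c_{n+1}=c_n+\theta_na,\qquad W_{n+1}=(c_{n+1},c_{n+1}+2\lambda),\qquad O_{n+1}=O_n^+.\]
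Here $O_n^+$ is taken with the window $W_{n+1}$ and $\zeta=\infty$. This is allowed because $v_n-c_{n+1}\in\{a,2\lambda-a\}$. The value of $O_{n+1}$ determines $\theta_{n+1}$.

Two chains that share a labelled loop coincide from then on. By Lemma \ref{lem:loop}, $K_0\cup L_1\cup\dots\cup L_n$ is local, with the boundary values carried by the loops. The same is true at stopping times, and a chain restarted at a stopping time is a chain.

\begin{lemma}\label{lem:transient}
Almost surely, $\sup_n c_n=\infty$ and the domains $O_n$ shrink to $\{\infty\}$.
\end{lemma}

\begin{proof}
The values $v_n$ form a martingale whose increments have absolute value $a$ or $2\lambda-a$. It cannot converge, so it is unbounded in both directions.

Let $n_0=0$, and let $n_{i+1}$ be the first $n>n_i$ with $|v_n-v_{n_i}|\ge2\lambda$. Let $f_i:\U\to O_{n_i}$ be conformal with $f_i(0)=\infty$. By Lemma \ref{lem:compare}(3), $b_i=\sup|f_i^{-1}\circ f_{i+1}|<1$. Given the past, $b_i$ has one of two fixed laws, according to $\theta_{n_i}$. Hence $b_0\cdots b_i\to0$. The Schwarz lemma gives $O_{n_{i+1}}\subset f_0(b_0\cdots b_i\ov\U)$.
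\end{proof}

For a chain, define
\[p=\min\{n:L_n\cap L_0=\emptyset\},\qquad
k=\min\Big\{j\in a\Z: j\ge2\lambda+\max_{n\le p}c_n\Big\},\qquad
\sigma=\min\{n:c_{n+1}>k\}.\]
Then $\sigma>p$ is a finite stopping time, with $c_\sigma=k$ and $\theta_\sigma=+1$. We call $L_\sigma$ the \textbf{regeneration loop}.

\begin{proposition}\label{prop:regen}
Let $(L_n)$ be a chain determined by $h$, and let $(L_n')$ be any chain. Almost surely on $\{K_0'\subset K_0\}$, the labelled loop $L_\sigma$ belongs to $(L_n')$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:compare} holds simultaneously for all pairs of indices, with the chains in either role.

Let $q$ be the last index such that $O_p\subset O_q'$. It exists by Lemma \ref{lem:transient}. Since $O_p\not\subset O'_{q+1}$, Lemma \ref{lem:compare}(1) gives $v_p\in W'_{q+1}$. So $c'_{q+1}<v_p\le k$. Let $\sigma'$ be the first $n>q$ with $c'_{n+1}>k$. Then $c'_{\sigma'}=k$ and $\theta'_{\sigma'}=+1$.

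Thus $O_\sigma$ and $O'_{\sigma'}$ both have the value $k+2\lambda$. This value lies in none of the windows $W_1,\dots,W_\sigma$ and $W'_{q+1},\dots,W'_{\sigma'}$. We show that each of the two domains contains the other.

\medbreak
\textit{First}, $O_\sigma\subset O_p\subset O_q'$. Repeated use of Lemma \ref{lem:compare}(1) gives $O_\sigma\subset O'_{\sigma'}$.

\medbreak
\textit{Next}, put $O=O'_{\sigma'}$. Repeated use of Lemma \ref{lem:compare}(2) gives
\[Z(O_p)\subset Z(O_0)\cap L_p\subset L_0\cap L_p=\emptyset.\]
So the connected set $L_p$ either lies in $O$ or avoids $O$. In the first case, the connected set $K'_{\sigma'}\supset K_0'$ avoids $L_p$ and meets $K_p$, so it lies in $K_p$. Then $O_p\subset O\subset O'_{q+1}$, contrary to the choice of $q$. Hence $L_p$ avoids $O$, and $O\subset O_p$. Repeated use of Lemma \ref{lem:compare}(1) now gives $O\subset O_\sigma$.
\end{proof}

\subsection{The whole plane}\label{sec:plane}

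For a sequence as in the Introduction, let $N_\rho$ be the first $n$ with $K_n\not\subset\rho\U$. Every loop has the form $L_{N_\rho+j}$ with $\rho>0$ rational and $j\ge0$. So it suffices to check the Markov property at these countably many stopping times.

\begin{proof}[Proof of Theorem \ref{thm:exist} for $D=\C$]
\textit{First}, we construct a chain at each scale $\eps>0$. In $D_\eps=\{|x|>\eps\}\cup\{\infty\}$, write $h=\Gamma+\varphi$, where $\Gamma$ is a zero-boundary GFF and $\varphi$ is harmonic and independent of $\Gamma$. Choose $m\in a\Z$ with $\varphi(\infty)-m\in[0,a)$. Fix a smooth function $\chi$ equal to $0$ on $\{|x|\le3/2\}$ and to $1$ on $\{|x|\ge2\}$, and set
\[g=\Gamma+\chi(\cdot/\eps)\,(\varphi-m).\]
Given $\varphi$, the law of $g$ is equivalent to that of $\Gamma$, by the Cameron--Martin theorem. So we can run the chain of $g$ from the circle $\partial D_\eps$, with $c=0$ and $\theta=-1$. Add $m$ to all heights, and discard the loops before the first one that strictly surrounds $2\eps\ov\U$. Call the result $(L_n^\eps)_{n\ge0}$.

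We have $g+m=h$ outside $2\eps\U$. Moreover, $m$ and $g|_V$ are functions of $h|_V$ for every open $V\supset2\eps\ov\U$. By Proposition \ref{prop:local}(1) and (2), $(L_n^\eps)$ is therefore a chain for $h$. It is determined by $h$, and its construction commutes with adding an element of $a\Z$.

\medbreak
\textit{Second}, we assemble these chains. Let $T^\eps=(L_n^\eps)_{n\ge\sigma}$ be the chain restarted at its regeneration loop. Under the probability law of $h$ modulo $a\Z$, the distribution of $\eps^{-1}K_\sigma^\eps$ does not depend on $\eps$. So there is a deterministic sequence $\eps_i\to0$ along which $K^{\eps_i}_\sigma$ shrinks to $\{0\}$ almost surely.

For fixed $i$ and all large $j$ we have $K_\sigma^{\eps_j}\subset K_0^{\eps_i}$. By Proposition \ref{prop:regen}, $T^{\eps_i}$ is then a final segment of $T^{\eps_j}$. The union of the $T^{\eps_i}$ is thus a single sequence $(L_n)_{n\in\Z}$ satisfying (1)--(3). It is a function of $h$ modulo $a\Z$, and its inradius tends to infinity by Lemma \ref{lem:transient}.

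\medbreak
\textit{Finally}, we check the Markov property at $N=N_\rho+j$. On the event $K_\sigma^{\eps_i}\subset\rho\U$, the time $N$ is a stopping time of the chain $T^{\eps_i}$. Hence $A^i=A_N\cup K_\sigma^{\eps_i}$ is local, with the required boundary values.

Fix an open set $V\ni0$ and an event $B$ concerning finitely many of the labelled loops $L_N,L_{N-1},\dots$. Consider the event that $A^i$ is defined, $A^i\subset V$, these loops belong to $T^{\eps_i}$, and $B$ holds. Its indicator is a function of $h|_V$. For large $i$ it equals the indicator of $B\cap\{A_N\subset V\}$. So $A_N$ is local by Proposition \ref{prop:local}(1).

Each component of the complement of $A_N$ is a component of the complement of $A^i$ for large $i$. Proposition \ref{prop:local}(2) therefore gives the boundary values. The assertion of the theorem about $h|_V$ is criterion (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} for $D=\C$]
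Let $(L_n')$ be Markovian. For rational $\rho$, start a chain $S^\rho$ from $L'_{N_\rho}$, on the event that this loop exists. By the Markov property, each later loop of $(L'_n)$ is a level loop in the exterior of its predecessor, with the window prescribed by (2). By Lemma \ref{lem:loop}, these loops form an initial segment of $S^\rho$.

Given a loop $L_n'$, choose $i$ such that $K_\sigma^{\eps_i}$ is interior to $K_n'$. Then choose $\rho$ so small that $K'_{N_\rho}\subset K_0^{\eps_i}$. By Proposition \ref{prop:regen}, $T^{\eps_i}$ is a final segment of $S^\rho$. It contains $L_n'$ and all later loops of $(L'_n)$, as consecutive terms. Since $n$ was arbitrary, $(L_n')$ is an initial segment of $(L_n)$.
\end{proof}

This proof applies to every Markovian sequence coupled with the $\sigma$-finite field, whether or not the coupling commutes with shifts in $a\Z$.

\subsection{Proper domains}\label{sec:domain}

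\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:unique} for $D\ne\C$]
Let $V\ni0$ be open with compact closure in $D$.

\medbreak
\textit{First}, we transfer Markovian sequences between the whole-plane field and the GFF on $D$, in either direction. Given a Markovian sequence for one field, keep only its loops with $K_n\subset V$. By Proposition \ref{prop:local}(1), the conditional law of the truncated sequence given the field is a function of the field in $V$. By (AC), the same function couples a sequence with the other field. Criterion (1) still holds, so the sets $A_N$ are local for the other field.

By Proposition \ref{prop:local}(4), adding $V^c$ to $A_N$ does not change the boundary values on the loops. By part (2), the conditional mean for $A_N\cup V^c$ is a function of $A_N$ and of the field in $V$. So these boundary values are the same for both fields. A compact local set leaves the boundary data on $\partial D$ unchanged. The transferred sequence is therefore Markovian.

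\medbreak
\textit{Next}, transfer the whole-plane sequence of Theorem \ref{thm:exist} to $D$. The result is a function of $h|_V$ modulo $a\Z$, and these functions are consistent as $V$ increases to $D$. Their union is Markovian, since each $K_N$ lies in some $V$. This proves Theorem \ref{thm:exist}.

\medbreak
\textit{Finally}, take any Markovian sequence in $D$, truncate it at $V$, and transfer it to the whole plane. There it is an initial segment of the sequence of Section \ref{sec:plane}. By (AC), the same statement holds almost surely in $D$. Letting $V$ increase to $D$ proves Theorem \ref{thm:unique}.
\end{proof}

\begin{remark}\label{rem:last}
Let $h$ be the whole-plane field. By inversion there is a sequence from $\infty$ to $0$. Stop it at a loop whose interior $D$ has its value in $a\Z$. Given $D$, the field $h|_D$ is a GFF with constant boundary value. By the construction above, its sequence from $0$ consists of those whole-plane loops from $0$ that lie in $D$. There is a last such loop, since the inradius tends to infinity. By conformal invariance and Theorem \ref{thm:unique}, every Markovian sequence for the zero-boundary GFF in a disc has a last loop.
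\end{remark}

\end{document}
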